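# Optimal bounds on spin wave transmission at all momenta in supercurrent states of a spin-1 ferromagnetic spinor Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse spin wave in a flowing ferromagnetic spin-1 Bose–Einstein condensate (BEC) is known to cross a barrier without reflection when its momentum $k$ equals $\pm q$, where $q$ is the momentum of the supercurrent. We extend this result to all momenta within the mean-field theory at zero temperature. For every energetically stable flow through a repulsive barrier with $n$ humps, we prove $|T|^2\ge\operatorname{sech}^2[n\ln(|k|/q)]$, whatever the heights, widths and shapes of the humps. We also prove a sharper bound that involves one integral of the density and remains valid at $q=0$. Both bounds are optimal. For any high single-humped barrier of finite range, we obtain the line shape with an explicit error and show that $k=\pm q$ are the only long-wavelength points of perfect transmission. The gapped quadrupolar mode obeys a barrier-independent bound as well.

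## I. Introduction

Low-energy phonons in a Bose superfluid pass through a potential barrier without reflection [1,2]. This phenomenon, called anomalous tunneling, survives in a supercurrent below the critical value [3,4]. It also occurs for the transverse spin wave of a ferromagnetic spinor BEC at rest [5].

Watabe, Kato, and Ohashi [6] found that a supercurrent moves the perfect transmission of this spin wave to $k=\pm q$. They proved this for a generic barrier by identifying the spin wave at that momentum with the condensate wave function. Takahashi and Nitta [7] later placed this identification in a general theory of symmetry-generated solutions. Recently, Fujii, Kagamihara, and Hongo [8] formulated anomalous tunneling as a low-energy theorem for Nambu–Goldstone modes, and obtained the leading $k^2$ term of the reflection probability in a medium at rest.

These general results concern one momentum or its immediate neighborhood. They leave open how narrow the transmission peak at $k=q$ can be, and whether a high or wide barrier can be opaque at other momenta. To our knowledge, the momentum dependence in a supercurrent has been obtained only for particular barriers, such as the $\delta$-function and Gaussian barriers of Ref. [6].

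In this paper, we answer both questions. For a stable flow through any repulsive barrier with one hump, the transverse spin wave satisfies

$$
|T_0|^2\ \ge\ \frac{4k^2q^2}{(k^2+q^2)^2}. \tag{1}
$$

No property of the barrier appears on the right-hand side, which equals unity at $k=\pm q$. In particular, at least half of the incident wave is transmitted whenever $\sqrt2-1\le|k|/q\le\sqrt2+1$. Equation (1) is a special case of an optimal bound for any number of humps.

Section II shows that stability restricts the shape of the condensate. Section III proves the bounds, and Sec. IV determines the line shape for high barriers. Section V treats the quadrupolar mode. The proof of optimality and the error estimates are given in the Appendices.

## II. Mean-field theory and stable supercurrent states

We use the one-dimensional model and the dimensionless units of Ref. [6]. Lengths are measured in the healing length, densities in the bulk density $\rho_0$, and energies in $c_+\rho_0$. Here $c_+=c_0+c_1>0$, and $c_1<0$ is the spin-dependent coupling. The barrier $V(x)$ couples to the particle density. It is bounded and decays exponentially, but it need not be even.

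The condensate occupies the $S_z=+1$ state. We write $\Phi_{+1}=Ae^{i\theta}$, with $\rho=A^2>0$ and $\rho\to1$ at infinity. The Gross–Pitaevskii (GP) equation gives $\rho\theta'=q$ and

$$
A''=\left[2V+2(\rho-1)-q^2+\frac{q^2}{\rho^2}\right]A. \tag{2}
$$

We consider subsonic flows, $0\le q<1$, for which $\rho-1$ and $A'$ decay exponentially.

A spin wave with asymptotic momentum $k$ obeys [6]

$$
\phi''+\left[k^2-2V-(2+\lambda)(\rho-1)\right]\phi=0. \tag{3}
$$

Here $\lambda=0$ for the transverse spin wave, and $\lambda=4|c_1|/c_+$ for the quadrupolar mode. A uniform magnetic field only shifts the mode energies, and we take it large enough to make them non-negative.

The amplitudes are defined by $\phi\to e^{ikx}+Re^{-ikx}$ on the left and $\phi\to Te^{ikx}$ on the right. Subscripts $0$ and $-1$ label the two modes. Since Eq. (3) is real, $|T|$ does not depend on the direction of incidence, and we take $k>0$.

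Under the variation $\Phi_{+1}\to A(1+g)e^{i(\theta+\chi)}$, the second-order change of the grand-canonical GP energy is

$$
\tfrac12\int\left[\rho g'^2+4\rho^2g^2+\rho\chi'^2+4qg\chi'\right]dx .
$$

It is minimized by $\chi'=-2qg/\rho$. The resulting phase offset can be undone far from the barrier at arbitrarily small cost. The flow is therefore energetically stable when

$$
Q[g]\equiv\int\left[\rho g'^2+4\left(\rho^2-\frac{q^2}{\rho}\right)g^2\right]dx\ \ge\ 0 \tag{4}
$$

for all $g$. We call such a flow *stable*. By Eq. (2), $Q[g]=\langle Ag,\hat L\,Ag\rangle$, where

$$
\hat L=-\frac{d^2}{dx^2}+2V+6\rho-2-q^2-\frac{3q^2}{\rho^2}. \tag{5}
$$

The form $Q$ is positive at $q=0$. On the branch that grows from the ground state, it stays positive until $\hat L$ acquires a zero mode, which marks the critical current [4,9]. Condition (4) covers this whole branch, including the critical state.

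We say that a barrier has $n$ *humps* if $V\ge0$ and the line consists of $2n$ consecutive intervals $J_1,\dots,J_{2n}$ on which $V$ is alternately nondecreasing and nonincreasing. A *dip* is an interval on which $\rho$ is first nonincreasing and then nondecreasing.

*For a stable flow through a barrier with $n$ humps, $\rho\le1$ everywhere, and the line consists of at most $n$ dips.*

To prove this, we write the bracket in Eq. (2) as

$$
2V+(\rho-1)\left[2-\frac{q^2(\rho+1)}{\rho^2}\right].
$$

It is positive wherever $\rho>1$. Thus $A$ has no maximum above unity, and $\rho\le1$.

Next we use the familiar device of testing stability with the derivative of the solution [10]. Differentiating Eq. (2) gives $\hat LA'=-2AV'$, where $V'$ is a measure if $V$ has jumps. Let $I$ be a maximal open interval on which $A'\ne0$. It is not the whole line, because $A\to1$ at both ends. Let $y_I$ equal $A'$ on $I$ and zero elsewhere. Then

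$$
-2\int_I AA'\,dV=\langle y_I,\hat Ly_I\rangle>0. \tag{6}
$$

The inequality is strict for the following reason. Since $\hat L\ge0$, equality would imply $\hat Ly_I=0$. A solution of this differential equation that vanishes on a half-line vanishes identically.

By Eq. (6), every $I$ with $A'<0$ meets some $J_j$ with odd $j$, and every $I$ with $A'>0$ meets some $J_j$ with even $j$. Along any sequence of such intervals that runs from left to right with alternating signs, the indices $j$ therefore increase strictly. The sequence has at most $2n$ members. Since $\rho\le1$ and $\rho\to1$ at both ends, there are at most $n$ dips.

## III. Tunneling properties of transverse spin wave

We define

$$
\ell=\int\left(\frac1\rho-\rho\right)dx,\qquad \sinh\zeta=\left|\frac RT\right|, \tag{7}
$$

so that $|T|^2=\operatorname{sech}^2\zeta$. The length $\ell$ has a direct meaning: $q\ell=\Delta\varphi+qN$. Here $\Delta\varphi=q\int(\rho^{-1}-1)dx$ is the phase difference across the barrier, and $N=\int(1-\rho)dx$ counts the expelled particles.

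Our main result is the following.

*For every stable flow through a barrier with $n$ humps, and for every $k>0$,*

$$
\sinh\frac{\zeta_0}{n}\ \le\ \frac{|k^2-q^2|}{2kq}\,\sin\left[\min\left(\frac{q\ell}{n},\frac\pi2\right)\right]. \tag{8}
$$

*At $q=0$ the right-hand side is read as $k\ell/(2n)$. For $q>0$, replacing the sine by unity gives*

$$
|T_0|^2\ \ge\ \operatorname{sech}^2\left(n\ln\frac kq\right). \tag{9}
$$

*Both bounds are optimal. For every $n$, every ratio $k/q$, and every limiting value of $q\ell/n$ in $(0,\pi/2]$, stable flows come arbitrarily close to equality in Eq. (8).*

For $n=1$, Eq. (9) is Eq. (1). For $n=1$ and $q=0$, Eq. (8) gives $|R_0/T_0|\le k\ell/2$. Applied to this model, the expansion of Ref. [8] reads $|R_0|^2=k^2\ell^2/4+O(k^3)$. Its leading term is thus an upper bound at all momenta.

We begin the proof with the substitution

$$
\phi=A(x)f(s),\qquad s=\int_0^x\frac{dx'}{\rho(x')}.
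$$

This is a Liouville, or Miller–Good, transformation [11], and the same coordinate was used without a current in Ref. [8]. Dots will denote $d/ds$. Using $\phi''=A''f+\ddot f/A^3$ and Eq. (2), we find that Eq. (3) becomes

$$
\ddot f+\kappa^2f=0,\qquad \kappa^2=q^2(1-\rho^2)+k^2\rho^2+\lambda\rho^2(1-\rho). \tag{10}
$$

Since $s-x$ tends to constants, $|R|$ and $|T|$ are unchanged. The potential $V$ has disappeared. Moreover, $\kappa^2>0$ whenever $\rho\le1$, so the transformed problem has no classically forbidden region.

For an equation $\ddot f+\kappa^2f=0$ with $\kappa\to k$ at both ends, Visser [12] proved

$$
\zeta\le\frac1{2k}\int|\kappa^2-k^2|\,ds,\qquad \zeta\le\frac12\int|d\ln\kappa|, \tag{11}
$$

where the second inequality requires $\kappa>0$. For $\lambda=0$, the first one gives

$$
\zeta_0\le\frac{|k^2-q^2|}{2k}\int\left|\frac1\rho-\rho\right|dx. \tag{12}
$$

This holds for a barrier of either sign and for any flow, and it contains the perfect transmission of Ref. [6]. However, it allows $|T_0|^2$ to be exponentially small in $\ell$. The second inequality, combined with the result of Sec. II, gives Eq. (9). Equation (8) is stronger than both Eq. (9) and Eq. (12), and needs a separate argument.

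Set $\lambda=0$ and $w=1-\rho^2$. Then

$$
\kappa^2=q^2w+k^2(1-w),\qquad 0\le w\le1,\qquad \int w\,ds=\ell .
$$

Suppose first that $w$ is nondecreasing for $s<s_*$ and nonincreasing for $s>s_*$. We prove that

$$
\left|\frac{R_0}{T_0}\right|\le\frac{|k^2-q^2|}{2kq}\sin\left[\min\left(q\ell,\frac\pi2\right)\right]. \tag{13}
$$

The scattering amplitudes depend continuously on $w$ in the $L^1$ norm. It therefore suffices to treat a $w$ of compact support with finitely many steps.

We introduce two amplitudes $p$ and $u$ obeying

$$
\begin{aligned}
\dot p&=ik(1-w)p-\left[q^2+k^2(1-w)\right]u,\\
\dot u&=-ik(1-w)u+wp .
\end{aligned} \tag{14}
$$

Direct differentiation shows that $f=p+iku$ satisfies $\dot f=ikp-q^2u$ and solves Eq. (10). Let $(p_L,u_L)$ be the solution equal to $(e^{iks},0)$ on the far left. Its conserved flux, $\operatorname{Im}(f^*\dot f)=k$, gives

$$
|p_L|^2+q^2|u_L|^2=1+\frac{k^2+q^2}{k}\operatorname{Im}(p_L^*u_L). \tag{15}
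$$

Equation (14) also implies

$$
\frac{d}{ds}\operatorname{Im}(p^*u)=-2k(1-w)\operatorname{Re}(p^*u),\qquad
\frac{d}{ds}|u|^2=2w\operatorname{Re}(p^*u). \tag{16}
$$

Consequently, the quantity

$$
\operatorname{Im}(p_L^*u_L)+k\,\frac{1-w}{w}\,|u_L|^2
$$

is constant on each step with $w>0$. It vanishes on the first step, where $u_L$ starts from zero. It cannot increase at an upward jump of $w$. Hence $\operatorname{Im}(p_L^*u_L)\le0$ up to $s_*$, and Eq. (15) yields

$$
|p_L|^2+q^2|u_L|^2\le1\qquad(s\le s_*). \tag{17}
$$

Put $q|u_L|=\sin\alpha_L$ with $0\le\alpha_L\le\pi/2$. Equations (14) and (17) give

$$
\frac{d|u_L|}{ds}\le w|p_L|\le w\cos\alpha_L .
$$

Thus $\dot\alpha_L\le qw$ wherever $\alpha_L<\pi/2$. It follows that $\alpha_L(s_*)\le q\ell_L$, where $\ell_L=\int_{-\infty}^{s_*}w\,ds$.

The form of Eq. (14) is preserved by $s\to-s$ and $(p,u)\to(p^*,-u^*)$. The same estimates therefore hold for the solution $(p_R,u_R)$ equal to $(e^{iks},0)$ on the far right, with $\ell_R=\ell-\ell_L$.

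The Wronskian of $f_L$ and $f_R$ has modulus $2k|R_0/T_0|$. Evaluating it at $s_*$, we obtain

$$
2k\left|\frac{R_0}{T_0}\right|=|k^2-q^2|\,\bigl|p_Lu_R-u_Lp_R\bigr|_{s=s_*}. \tag{18}
$$

By Eq. (17),

$$
q\,|p_Lu_R-u_Lp_R|\le\cos\alpha_L\sin\alpha_R+\sin\alpha_L\cos\alpha_R=\sin(\alpha_L+\alpha_R).
$$

Since $\alpha_L+\alpha_R\le q\ell$, this proves Eq. (13). At $q=0$, the same steps give $|p_{L,R}|\le1$ and $|u_{L,R}|\le\ell_{L,R}$, and hence $|R_0/T_0|\le k\ell/2$.

For $n$ humps, we use Sec. II to write $w=w_1+\dots+w_n$. Each $w_j$ is the restriction of $w$ to one dip, or is zero. It obeys Eq. (13) with its own integral $\ell_j$, and $\sum_j\ell_j=\ell$.

In the basis $e^{\pm iks}$, a transfer matrix belongs to $SU(1,1)$ and has operator norm $e^\zeta$. The total matrix is the product of the matrices of the $w_j$, so $\zeta_0\le\sum_j\zeta_j$, as in Ref. [13]. The bound on $\zeta_j$ supplied by Eq. (13) is a concave function of $\ell_j$. Jensen's inequality then gives Eq. (8).

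The $\delta$-function barrier $V=V_0\delta(x)$ shows how equality is approached. With $\nu=\sqrt{1-q^2}$, the GP solution is [6,9]

$$
\rho=\gamma^2+q^2,\qquad \gamma(x)=\nu\tanh[\nu(|x|+x_0)],\qquad V_0=\frac{\gamma_0}{\gamma_0^2+q^2}-\gamma_0, \tag{19}
$$

where $\gamma_0=\gamma(0)$. The outgoing spin wave is $(\gamma-ik)e^{ikx}$ for $x>0$ [6]. Its logarithmic derivative at $x=+0$ is

$$
Y=\frac{\gamma_0(\nu^2-\gamma_0^2)+ik(k^2+\nu^2)}{\gamma_0^2+k^2}.
$$

Matching at the origin gives $|R_0/T_0|=|\operatorname{Re}Y-V_0|/\operatorname{Im}Y$. Using also $d\gamma=(1-\rho)dx$ for $x>0$, we find

$$
\left|\frac{R_0}{T_0}\right|=\frac{V_0\,|k^2-q^2|}{k(1+k^2-q^2)},\qquad
\ell=2\int_{\gamma_0}^{\nu}\left(\frac1{\gamma^2+q^2}+1\right)d\gamma. \tag{20}
$$

Take $\gamma_0=q\cot(\Theta/2)$ with $0<\Theta\le\pi/2$, and let $q\to0$ at fixed $k/q$. Then $q\ell\to\Theta$ and $2qV_0\to\sin\Theta$, so Eq. (13) becomes an equality. Appendix A shows that these flows are stable and extends the construction to bounded barriers with $n$ humps.

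## IV. Line shape for high barriers

We now show that the line shape just found does not depend on the form of a high barrier. Let $V$ have one hump and vanish for $|x|>a$, and put $b=1+a$.

*For every stable flow with $\rho\not\equiv1$ and every $k>0$,*

$$
\left|\,\left|\frac{R_0}{T_0}\right|-\frac{|k^2-q^2|}{2kq}\,|\sin q\ell|\,\right|
\le3b^2\,\frac{|k^2-q^2|}{k}\left[k+\ell(k+q)^2\right], \tag{21}
$$

$$
q\ell\le\frac\pi2\sqrt{1+\frac{32b^3}{\ell}}. \tag{22}
$$

These inequalities are derived in Appendix B. Their constants do not depend on the barrier height.

A high barrier has large $\ell$. Indeed, Eq. (2) and $\rho\le1$ give $A''\ge(2V-2)A$. If $V\ge h>1$ on an interval of half-length $d$, comparison gives

$$
A\le\frac{\cosh(\sqrt{2h-2}\,x)}{\cosh(\sqrt{2h-2}\,d)}
$$

there, with $x$ measured from the center. Thus $\ell\to\infty$ as $h\to\infty$, uniformly over the flows.

Suppose that $\ell\ge30b^3$. Equation (22) gives $q\ell<3\pi/4$, and hence $\sin(q\ell)/q\ge0.3\,\ell$. Equation (21) then becomes

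$$
\left|\frac{R_0}{T_0}\right|=\frac{|k^2-q^2|}{2kq}\,\sin(q\ell)\,(1+\eta),\qquad
|\eta|\le20b^2\left[\frac k\ell+(k+q)^2\right]. \tag{23}
$$

We also have $q<0.08/b$. Therefore $|\eta|<3/4$ throughout the window $0<k\le1/(10b)$.

For $q>0$, it follows that *$k=q$ is the only point of perfect transmission in this window*, and that $T_0\to0$ as $k\to0$. Reference [6] found these properties for its two model barriers. Equation (23) establishes them for every sufficiently high single-humped barrier of finite range.

Appendix B also gives $N\le2b$, so $q\ell=\Delta\varphi+O(b/\ell)$. In the high-barrier limit with $k/q$ and $\Delta\varphi$ fixed, we therefore obtain

$$
|T_0|^2\ \to\ \left[1+\left(\frac{k^2-q^2}{2kq}\right)^2\sin^2\Delta\varphi\right]^{-1}. \tag{24}
$$

The barrier enters only through the phase difference. At $\Delta\varphi=\pi/2$, Eq. (24) coincides with the lower bound (1).

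## V. Transmission properties of quadrupolar mode

The quadrupolar mode is not a Nambu–Goldstone mode, and symmetry does not supply a reflectionless solution for it. A supercurrent nevertheless limits its reflection.

*For every stable flow with $q>0$ through a barrier with $n$ humps,*

$$
|T_{-1}|^2\ \ge\ \operatorname{sech}^2\left(n\ln\frac{K^2}{kq}\right), \tag{25}
$$

*where*

$$
K^2=\begin{cases}
q^2, & k^2\le q^2-\lambda,\\[2pt]
q^2+\dfrac{4(k^2-q^2+\lambda)^3}{27\lambda^2}, & q^2-\lambda\le k^2\le q^2+\lambda/2,\\[6pt]
k^2, & k^2\ge q^2+\lambda/2 .
\end{cases} \tag{26}
$$

To prove this, regard $\kappa$ in Eq. (10) as a function of $\rho\in[0,1]$. It is positive, with $\kappa(0)=q$ and $\kappa(1)=k$, and

$$
\frac{d\kappa^2}{d\rho}=\rho\left[2(k^2-q^2+\lambda)-3\lambda\rho\right].
$$

Thus $\kappa$ rises to a maximum and then falls, although either part may be absent. The maximum is $K$. The total variation of $\ln\kappa$ over $[0,1]$ is therefore $\ln(K/q)+\ln(K/k)$.

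By Sec. II, $\rho(x)$ has at most $2n$ monotone stretches, all within $[0,1]$. The second inequality in Eq. (11) gives $\zeta_{-1}\le n\ln(K^2/kq)$, which is Eq. (25).

In the first and third ranges of Eq. (26), this bound is identical to Eq. (9). We do not claim that Eq. (25) is optimal.

## VI. Summaries and Discussions

We have extended the perfect transmission of the transverse spin wave at $k=\pm q$ to an optimal bound at every momentum. For a stable flow, Eq. (9) depends only on $k/q$ and the number of humps. Equation (8) refines it and also covers the condensate at rest. For a high single-humped barrier, Eq. (23) controls the transmission from both sides.

Two facts underlie these results. When the spin wave is measured relative to the condensate amplitude, it sees no forbidden region. Stability then prevents the density from developing more dips than the barrier has humps, which limits Bragg reflection. The first fact also applies to the quadrupolar mode, so that mode has a barrier-independent bound as well.

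Raising the barrier reduces the currents that it can carry, as Eq. (22) shows. It cannot, however, make the transmission peak arbitrarily narrow relative to $q$.

Our results concern spin waves in the mean-field theory with repulsive barriers. The Bogoliubov mode obeys coupled equations to which Eq. (14) does not apply. Whether it satisfies a similar bound at all momenta is left open.

## Appendix A: Optimality of the bounds

We first show that the flow (19) is strictly stable for $q\le\gamma_0<\nu$. This range includes the family used in Sec. III.

The function $y=|A'|$ is positive and solves $\hat Ly=0$ for $x\ne0$. For $x>0$, put

$$
v=\frac{A'}{A}=\frac{\gamma}{\gamma^2+q^2}-\gamma,
$$

so that $v(+0)=V_0$ and $y'/y=v+v'/v$. Integration by parts gives

$$
\langle yh,\hat L\,yh\rangle=\int y^2h'^2\,dx-2\,\frac{v'(+0)}{V_0}\,y(0)^2h(0)^2. \tag{A1}
$$

For $\gamma\ge q$,

$$
\frac{dv}{d\gamma}=\frac{q^2-\gamma^2}{(\gamma^2+q^2)^2}-1<0 .
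$$

Hence the form (A1) is strictly positive. The essential spectrum of $\hat L$ starts at $4\nu^2>0$, so $\hat L$ is coercive on the Sobolev space $H^1$.

Fix such a flow and a momentum $k$. Regard Eq. (2) as an equation in $H^{-1}$ for $A-1\in H^1$. Its linearization is $\hat L$. Narrow rectangles of area $V_0$ converge to $V_0\delta(x)$ in $H^{-1}$. The implicit function theorem therefore gives a strictly stable flow $A_*$, with the same $q$, through a narrow rectangle $V_*$. Its values $\zeta_*$ and $\ell_*$ are arbitrarily close to those in Eq. (20), since the density converges uniformly and has soliton tails outside the rectangle.

Now take $V=\sum_{j=1}^nV_*(x-x_j)$, which has $n$ humps. As the separations grow, the trial function

$$
1+\sum_j\left[A_*(x-x_j)-1\right]
$$

solves Eq. (2) up to a residual that tends to zero. A slowly varying partition of unity shows that its linearization is uniformly coercive. The contraction principle then gives an exact stable flow whose $H^1$ distance from the trial function tends to zero.

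Away from the humps, $A$ is close to unity, and Eq. (2) gives $(1-A)''\ge\nu^2(1-A)$. Thus $1-A$ decays exponentially with the distance from the nearest hump, uniformly in the separations. The difference between the exact and trial densities consequently tends to zero in $L^1$ as well.

It follows that $\ell\to n\ell_*$. It also follows that the transfer matrix of Eq. (3) approaches the product of $n$ translated single-hump matrices.

A translation by $D$ changes the phase of the off-diagonal elements by $2kD$. We can therefore choose arbitrarily large separations for which, in each successive product, the two contributions to the off-diagonal element are in phase. Their moduli then add:

$$
\cosh\zeta_1\sinh\zeta_2+\sinh\zeta_1\cosh\zeta_2=\sinh(\zeta_1+\zeta_2).
$$

Thus $\zeta_0\to n\zeta_*$. Together with the limit taken after Eq. (20), this gives equality in Eq. (8), with $q\ell/n\to\Theta$. The choice $\Theta=\pi/2$ gives equality in Eq. (9).

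## Appendix B: Estimates for a single hump of finite range

For $|x|>a$, Eq. (2) has the first integral

$$
\rho'^2=4(1-\rho)^2(\rho-q^2).
$$

On each side, either $\rho\equiv1$ or $1-\rho=\nu^2\operatorname{sech}^2[\nu(x-x_\pm)]$. If $x_+>a$, the interval $(x_+,\infty)$ would violate Eq. (6). Hence $x_+\le a$, and likewise $x_-\ge-a$.

We may thus choose the density minimum $x_*$ in $[-a,a]$, and

$$
1-\rho\le\nu^2\operatorname{sech}^2[\nu(|x|-a)]\qquad(|x|>a). \tag{B1}
$$

In particular, $N\le2b$. Define

$$
t(s)=\int_{-\infty}^sw\,ds',\qquad
\sigma=\int_{s_*}^s(1-w)\,ds'=\int_{x_*}^x\rho\,dx',\qquad
B=\int w|\sigma|\,ds .
$$

Since there is only one dip, $|\sigma|\le\rho(x)|x-x_*|$. Using $1-\rho^2\le2(1-\rho)$ and Eq. (B1), we find

$$
B\le\int(1-\rho^2)|x-x_*|\,dx\le2a^2+4a+4\ln2\le3b^2. \tag{B2}
$$

Let $B_L$ and $B_R$ be the contributions to $B$ from the two sides of $s_*$.

To derive Eq. (21), put $P=e^{-ik\sigma}p_L$ and $U=e^{ik\sigma}u_L$. Multiply both by a constant phase so that $P(-\infty)=1$. Equation (14) becomes

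$$
\dot P=-q^2wU+F_1,\qquad \dot U=wP+F_2,
$$

where

$$
\begin{aligned}
F_1&=-q^2w\left(e^{-2ik\sigma}-1\right)U-(k^2+q^2)(1-w)e^{-2ik\sigma}U,\\
F_2&=w\left(e^{2ik\sigma}-1\right)P .
\end{aligned}
$$

The estimates of Sec. III pass to the limit from step functions. They give $|P|\le1$, $q|U|\le1$ and $|U|\le t$ for $s\le s_*$. Exchanging the order of integration gives $\int_{-\infty}^{s_*}(1-w)\,t\,ds=B_L$. Hence

$$
\int_{-\infty}^{s_*}|F_1|\,ds\le(k+q)^2B_L,\qquad \int_{-\infty}^{s_*}|F_2|\,ds\le2kB_L .
$$

Without $F_1$ and $F_2$, the propagator over an increment $\tau\le\ell_L$ of $t$ is

$$
\begin{pmatrix}\cos q\tau&-q\sin q\tau\\ q^{-1}\sin q\tau&\cos q\tau\end{pmatrix}.
$$

Variation of constants, together with $2kq\le(k+q)^2/2$, therefore gives at $s_*$

$$
\begin{aligned}
|P-\cos q\ell_L|&\le\tfrac32(k+q)^2B_L,\\
\left|U-q^{-1}\sin q\ell_L\right|&\le\left[2k+\ell_L(k+q)^2\right]B_L .
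\end{aligned} \tag{B3}
$$

The right solution obeys the same bounds with $L\to R$ and $U\to-U$.

We insert these estimates into Eq. (18), noting that $\sigma(s_*)=0$. Both the exact and the approximate amplitudes satisfy $|P|\le1$ and $|U|\le\ell_{L,R}$. We obtain

$$
\Bigl|\,|p_Lu_R-u_Lp_R|-q^{-1}|\sin q\ell|\,\Bigr|\le2B\left[k+\ell(k+q)^2\right].
$$

With Eq. (B2), this is Eq. (21).

To derive Eq. (22), we write the stability condition (4) in the coordinate $s$:

$$
\int\left[\dot g^2+4(\rho^3-q^2)g^2\right]ds\ge0. \tag{B4}
$$

Choose $g=\sin(\pi t/\ell)$. Since $dt=w\,ds$ and $w\le1$,

$$
\int\dot g^2ds\le\frac{\pi^2}{2\ell},\qquad \int g^2ds\ge\frac\ell2 .
$$

For $x<x_*$, the monotonicity of $\rho$ gives

$$
\rho g\le\frac\pi\ell\,\rho t\le\frac\pi\ell\,G(x),\qquad G(x)=\int_{-\infty}^x(1-\rho^2)\,dx' .
$$

The mirror-image estimate holds for $x>x_*$.

By Eq. (B1), $G\le2\nu[1-\tanh\nu(|x|-a)]$ for $x<-a$. Each tail therefore contributes at most $4(2\ln2-1)<2$ to $\int G^2dx$. For $-a\le x\le x_*$, we have $G\le2+x+a$. The two inner parts together contribute at most $8(b^3-1)/3$. The total is at most $4b^3$, so

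$$
\int\rho^3g^2\,ds=\int\rho^2g^2\,dx\le\frac{4\pi^2b^3}{\ell^2}.
$$

Equation (B4) now gives

$$
2q^2\ell\le\frac{\pi^2}{2\ell}+\frac{16\pi^2b^3}{\ell^2},
$$

which is Eq. (22).
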